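\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\AP}{\mathbb{AP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\vnten}{\mathbin{\overline\otimes}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sap}{{\operatorname{SAP}}}

\begin{document}

\title{Short proofs for invariant means and splittings\\ of quantum Eberlein compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the principal results of Das and Daws on $C^*$-Eberlein
algebras: a unital one has a unique invariant mean; a locally compact quantum
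group has a $C^*$-Eberlein compactification; and for a Kac algebra, this is the
sum of the quantum Bohr compactification and the null ideal of the mean, the sum
being direct exactly when the former is reduced. The mean comes from one use of
the parallelogram law, the coproduct from tensor products of corepresentations,
and the splitting from one orthogonality relation. We also show by example that
the original description of the almost periodic part of a corepresentation, by
``compact vectors'', has to be amended when the Bohr compactification is not
reduced.
\end{abstract}

\section{Introduction}

The coefficients of the unitary representations of a locally compact group can be
averaged in a translation invariant way, whether or not the group is amenable.
Godement, \cite{G}, proved this, and showed that each coefficient is an almost
periodic function plus a function of mean square zero. Das and Daws, \cite{dd},
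carried this picture over to quantum groups. They introduced $C^*$-Eberlein
algebras as non-commutative semigroups of Hilbert space contractions, and proved
that every unital one has an invariant mean, \cite[Theorems~4.6 and~4.7]{dd}.
They attached a universal such algebra $\E(\G)$ to each locally compact quantum
group $\G$, \cite[Theorems~5.1--5.3]{dd}. When the antipode equals the unitary
antipode, they used the mean to split off the quantum Bohr compactification,
\cite[Theorems~7.3 and~7.7]{dd}. The purpose of this paper is to prove this
whole chain of results more simply. From \cite{dd} we use only definitions.

In \cite{dd} the mean is reached by averaging vectors, deducing that orbits of
coefficients contain constants, passing to norm limits, and applying an abstract
criterion for amenability. Means on related spaces were later obtained by Daws,
Skalski and Viselter, \cite{dsv}, from an ergodic theorem, and by Kuznetsova,
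\cite{kuz}, from the Ryll-Nardzewski theorem. The most recent proof we know for
general $C^*$-Eberlein algebras is due to Faal, Ebrahimi Vishki and Khosravi,
\cite{fek}. It gives two-sided invariance without the unitarity assumption made
in \cite{dd}, and goes through weakly almost periodic functionals, minimal left
ideals, Ces\`aro averages and idempotent states. We need none of these, nor even
separate continuity of convolution. We pick a state whose associated contraction
is as small as possible, and the parallelogram law says that it is invariant.

The larger savings are in the other two results. The coproduct of $\E(\G)$ is
built in \cite{dd} from Arens products, and is shown to be multiplicative using
the extended Haagerup tensor product. Here it is given by a formula, and is
multiplicative because operators on different legs commute. The splitting in
\cite{dd} rests on the representation theory of the algebra $L^1_\sharp$, the
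lifting of corepresentations, and the scaling group of the Bohr compactification.
We replace these by Lemma~\ref{lem:orth}, which shows at once that the mean is a
trace and that it sees only finite-dimensional corepresentations.

One statement cannot be kept as it stands. In \cite[Theorem~7.3]{dd} the almost
periodic part of a corepresentation is taken to be the space of ``compact
vectors''. We prove this when the Bohr compactification is reduced, and give a
counter-example otherwise. The theorem holds in general if one uses instead the
closed span of the finite-dimensional sub-corepresentations. The results about
the algebra $\E(\G)$ are unaffected.

Section~\ref{sec:note} collects the definitions. We construct the mean in
Section~\ref{sec:means} and the compactification in Section~\ref{sec:cmpts}.
Section~\ref{sec:decomp} has the splitting, first for corepresentations and then
for the algebra. The last section deals with compact vectors and the example.

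\subsection{Acknowledgements}

Several ideas below are borrowed. The operator theory behind
Section~\ref{sec:means}, that a weakly compact convex semigroup of contractions
contains the projection onto its fixed vectors, is classical; see \cite{ab,dg},
and the short notes \cite{rr,sas}. Ordering maps by how much they contract, and
taking a minimal one, is a device of Bruck, \cite{bruck}. The passage
$X\mapsto X'$ in Section~\ref{sec:cmpts} occurs in \cite[Proposition~3.25]{dd},
and our use of Dini's theorem follows \cite[Lemma~A.3]{kv} and \cite{daws}.
Reading invariant vectors of a tensor product as Hilbert--Schmidt intertwiners is
standard in the theory of weak mixing; for quantum groups see \cite{ks,vis}, and
it is also used in \cite[Section~7]{dd}. The example rests on a known effect of
spectral gap, for which see \cite{clr,chou}.

\section{Notation and setting}\label{sec:note}

Inner products $(\cdot|\cdot)$ are linear on the left,
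$\omega_{\xi,\eta}(T)=(T\xi|\eta)$, and $\mc B_0(H)$ denotes the compact
operators. Let $A$ be a $C^*$-algebra and $V\in A^{**}\vnten\mc B(H)$. The
\emph{coefficients} of $V$ are the elements $(\id\otimes\omega)(V)$ for
$\omega\in\mc B(H)_*$, and $[V]$ is the norm closure of the space they form. For
$\mu\in A^*$ put $V_\mu=(\mu\otimes\id)(V)$.

\begin{definition}[{\cite[Definition~3.6]{dd}}]
A unital \emph{$C^*$-Eberlein algebra} $(A,\Phi,V,H)$ consists of a unital
$C^*$-algebra $A$, a unital $*$-homomorphism $\Phi:A\to A^{**}\vnten A^{**}$ and
a contraction $V\in A^{**}\vnten\mc B(H)$ with $[V]=A$, such that the product
$\mu\star\nu=(\mu\otimes\nu)\circ\Phi$ on $A^*$ is associative and
$V_{\mu\star\nu}=V_\mu V_\nu$.
\end{definition}

As $[V]=A$, the map $\mu\mapsto V_\mu$ is injective and weak$^*$-continuous. As
$\Phi$ is unital and positive, a product of states is a state. A state $m$ is a
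\emph{left invariant mean} if $\mu\star m=m$ for all states $\mu$, a \emph{right
invariant mean} if $m\star\mu=m$ for all states $\mu$, and an \emph{invariant
mean} if both hold.

Throughout, $\G$ is a locally compact quantum group, \cite{kv}, and
$D=C_0^u(\G)$ is its universal $C^*$-algebra, \cite{ku}, with coproduct $\Delta$.
We regard $M(D)$ as a subalgebra of $D^{**}$, and treat multipliers of tensor
products likewise. A \emph{corepresentation} always means a unitary
$U\in M(D\otimes\mc B_0(H))$ with $(\Delta\otimes\id)(U)=U_{13}U_{23}$. We write
$u_{\xi,\eta}=(\id\otimes\omega_{\xi,\eta})(U)$, and $u_{ij}=u_{e_j,e_i}$ for the
matrix entries in an orthonormal basis $(e_i)$. A vector $\xi$ is
\emph{invariant} if $U(1\otimes\xi)=1\otimes\xi$. Direct sums of
corepresentations are corepresentations, as are tensor products
$U\boxtimes W=U_{12}W_{13}$, and
\[ \Big[\bigoplus_i U_i\Big]=\overline{\operatorname{lin}}\,\bigcup_i\,[U_i],
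\qquad [U\boxtimes W]=\overline{\operatorname{lin}}\,[U][W]. \]

Morphisms are as in \cite{dd}. Between unital $C^*$-Eberlein algebras, a morphism
$\mathbb S_1\to\mathbb S_2$ is a unital $*$-homomorphism $A_2\to A_1$ whose
adjoint is multiplicative for $\star$. A morphism $\G\to(A,\Phi,V,H)$ is a unital
$*$-homomorphism $\theta:A\to M(D)$ such that $\theta^*:D^*\to A^*$ is
multiplicative, and such that $U=(\tilde\theta\otimes\id)(V)$ satisfies
$(\tilde\Delta\otimes\id)(U)=U_{13}U_{23}$ and $U^*U=UU^*=1\otimes p$ for some
projection $p$. Here a tilde denotes the normal extension to the bidual.

\section{Invariant means}\label{sec:means}

\begin{theorem}\label{thm:mean}
A unital $C^*$-Eberlein algebra $(A,\Phi,V,H)$ has an invariant mean $m$, and no
other left or right invariant mean. If $\pi:A^*\to\mc B(K)$ is a contractive
homomorphism, for example $\pi(\mu)=V_\mu$, then $\pi(m)$ is the orthogonal
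projection onto $\{\xi\in K:\pi(\mu)\xi=\mu(1)\xi\ (\mu\in A^*)\}$.
\end{theorem}
\begin{proof}
For states, write $\mu\preceq\nu$ if $\|V_\mu\xi\|\leq\|V_\nu\xi\|$ for all
$\xi\in H$. As $\mu\mapsto\|V_\mu\xi\|$ is weak$^*$ lower semicontinuous, the sets
$\{\mu:\mu\preceq\nu\}$ are compact and non-empty. So chains have lower bounds,
and Zorn's lemma gives a state $m$ such that $\nu\preceq m$ implies $m\preceq\nu$.
Given a state $\mu$, put $\nu=\frac12(m+\mu\star m)$. By the parallelogram law,
\[ \|V_\nu\xi\|^2+\tfrac14\|V_m\xi-V_{\mu\star m}\xi\|^2
=\tfrac12\|V_m\xi\|^2+\tfrac12\|V_\mu V_m\xi\|^2\leq\|V_m\xi\|^2
\qquad(\xi\in H). \]
Thus $\nu\preceq m$, so $m\preceq\nu$, so the second term on the left is zero.
Hence $\mu\star m=m$.

The same argument with the operators $V_\mu^*$ gives a right invariant mean. If
$m'$ is any right invariant mean and $m''$ any left invariant mean, then
$m'=m'\star m''=m''$, which proves the first claim. Finally, $\pi(m)$ is a
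contractive idempotent, hence an orthogonal projection. It fixes the stated
subspace, and maps into it because $\mu\star m=\mu(1)m$ for all $\mu\in A^*$.
\end{proof}

\section{Compactifications}\label{sec:cmpts}

Consider the set of all $*$-closed subspaces of $M(D)$ of the form $[U]$, with $U$
a corepresentation. Choose one $U$ for each, let $U_\G$ be their direct sum,
acting on $H_\G$, and put $\E=\E(\G)=[U_\G]$. This is the largest member of the
set. Now $[1]=\mathbb C1$ and
$[U_\G\boxtimes U_\G]=\overline{\operatorname{lin}}\,\E\E$ are also members, and
so lie in $\E$. Thus $\E$ is a unital $C^*$-algebra. Being the largest one of the
form $[U]$, it is the algebra of \cite[Theorem~5.1]{dd}.

To define the coproduct we use one standard fact: for von Neumann algebras $N,L$,
sending $X$ to the map $\omega\mapsto(\id\otimes\omega)(X)$ is an isometry of
$N\vnten L$ onto $\mc{CB}(L_*,N)$, see \cite[Chapter~7]{ER}. The inclusions of
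$\E$ in $D^{**}$ and in $\E^{**}$ are both complete isometries. So if all the
slices $(\id\otimes\omega)(X)$ of $X\in D^{**}\vnten L$ lie in $\E$, there is a
unique $X'\in\E^{**}\vnten L$ with the same slices, and $\|X'\|=\|X\|$. We call
$X'$ the \emph{transfer} of $X$ in the first leg. Transfer in the second leg is
defined likewise. For a corepresentation $U$ with $[U]\subseteq\E$, and
$\mu\in\E^*$, we write $U_\mu$ for $U'_\mu$.

\begin{proposition}\label{prop:coprod}
There is a unital $*$-homomorphism $\Phi:\E\to\E^{**}\vnten\E^{**}$ such that, for
every corepresentation $U$ with $[U]\subseteq\E$,
\begin{equation}\label{eq:hom}
U_{\mu\star\nu}=U_\mu U_\nu\qquad(\mu,\nu\in\E^*).
\end{equation}
Moreover, $E(\G)=(\E,\Phi,U_\G',H_\G)$ is a $C^*$-Eberlein algebra.
\end{proposition}
\begin{proof}
The coefficients of all such $U$ form a dense unital subalgebra of $\E$. For
$x=(\id\otimes\omega)(U)$, apply $\id\otimes\id\otimes\omega$ to
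\[ U_{13}U_{23},\qquad U'_{13}U_{23},\qquad U'_{13}U'_{23}, \]
and call the results $X_0$, $X_1$, $X_2$. So $X_0=\Delta(x)$. For $\nu\in D^*$ and
$\mu\in\E^*$,
\begin{align*}
(\id\otimes\nu)(X_0)&=\big(\id\otimes\omega(\,\cdot\,U_\nu)\big)(U)=(\id\otimes\nu)(X_1),\\
(\mu\otimes\id)(X_1)&=\big(\id\otimes\omega(U_\mu\,\cdot\,)\big)(U)=(\mu\otimes\id)(X_2),
\end{align*}
and these slices lie in $\E$. Hence $X_2$ is $\Delta(x)$, transferred in each leg
in turn. So $\Phi(x)=X_2$ depends only on $x$, and defines a unital linear
contraction, which we extend to $\E$. A unital contraction between $C^*$-algebras
is positive, so $\Phi$ preserves adjoints. Pairing $X_2$ with $\mu\otimes\nu$, for
$\mu,\nu\in\E^*$, gives (\ref{eq:hom}).

Let $y=(\id\otimes\rho)(W)$ be another such coefficient, so that
$xy=(\id\otimes\omega\otimes\rho)(U\boxtimes W)$. We have
$(U\boxtimes W)'=U'_{12}W'_{13}$, as both sides have the same slices by product
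functionals. Since $W'_{14}$ commutes with $U'_{23}$,
\[ \Phi(xy)=(\id\otimes\id\otimes\omega\otimes\rho)(U'_{13}W'_{14}U'_{23}W'_{24})
=(\id\otimes\id\otimes\omega\otimes\rho)(U'_{13}U'_{23}W'_{14}W'_{24})
=\Phi(x)\Phi(y). \]
Finally, $U'_\G$ is a contraction with $[U'_\G]=\E$. In particular
$\mu\mapsto(U_\G)_\mu$ is injective, and so (\ref{eq:hom}) makes $\star$
associative.
\end{proof}

\begin{theorem}\label{thm:cmpt}
The inclusion $\E\subseteq M(D)$ is a morphism $\G\to E(\G)$, and every morphism
from $\G$ to a unital $C^*$-Eberlein algebra factors through it by a unique
morphism. There is a unique invariant mean $m$ on $\E$, and if $[U]\subseteq\E$
then $U_m$ is the orthogonal projection onto the invariant vectors of $U$.
\end{theorem}
\begin{proof}
Let $\iota$ be the inclusion. Comparing slices,
$(\tilde\iota\otimes\id)(U'_\G)=U_\G$, which is a corepresentation. So
$\mu\mapsto(U_\G)_{\iota^*\mu}$ is multiplicative on $D^*$, and by (\ref{eq:hom})
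and injectivity, so is $\iota^*$.

Let $\theta$ be a morphism from $\G$ to $(A,\Phi_A,V,H)$, with $U$ and $p$ as in
Section~\ref{sec:note}. Regard $U$ as a unitary in $D^{**}\vnten\mc B(pH)$. Then
$[U]=\theta(A)\subseteq M(D)$, as $\theta$ has closed range. For $a\in D$, the sum
$\sum_i a^*u_{ij}^*u_{ij}a$ increases weakly to $a^*a$, and so converges in norm,
by Dini's theorem on the positive part of the unit ball of $D^*$. This says that
$U(a\otimes e_{jk})=\sum_i u_{ij}a\otimes e_{ik}$ converges in
$D\otimes\mc B_0(pH)$, where the $e_{jk}$ are matrix units. The same applies to
$U^*$, so $U$ is a multiplier, and hence a corepresentation.

As $[U]=\theta(A)$ is $*$-closed, $\theta(A)\subseteq\E$. So $\theta$ factors
through the injective map $\iota$, necessarily uniquely. For $\mu\in\E^*$ we have
$V_{\mu\circ\theta}=U_\mu\oplus0$, so $\mu\mapsto\mu\circ\theta$ is
multiplicative, again by (\ref{eq:hom}) and injectivity. The claims about $m$ are
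Theorem~\ref{thm:mean}, with $\pi(\mu)=U_\mu$.
\end{proof}

\begin{remark}
Only the $C^*$-bialgebra structure of $D$ has been used. It does matter that
Theorem~\ref{thm:mean} gives two-sided invariance for any contraction $V$,
because transfer need not preserve unitarity, contrary to
\cite[Remark~3.26]{dd}. If $W$ is the regular corepresentation of $\mathbb Z$, and
$\chi$ is a character of $\E$ vanishing on $c_0(\mathbb Z)$, then the unital
$*$-homomorphism $\chi\otimes\id$ sends $W'$ to $0$.
\end{remark}

\section{Decompositions}\label{sec:decomp}

From now on we assume, as in \cite[Section~7]{dd}, that the antipode of $\G$ equals
the unitary antipode $R$; this holds for Kac algebras. Thus, by
\cite[Sections~7 and~9]{ku}, $R$ is a $*$-anti-automorphism of $D$ with
$\Delta R=\sigma(R\otimes R)\Delta$, where $\sigma$ is the flip, and
$R((\id\otimes\omega)(U))=(\id\otimes\omega)(U^*)$ for every corepresentation $U$.
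Applying $R$ to the first leg of $U$, and the transpose to the second, therefore
gives a corepresentation $\overline U$ on $\overline H$ whose coefficient at
$(\overline\xi,\overline\eta)$ is $u_{\xi,\eta}^*$. As $[U\oplus\overline U]$ is
$*$-closed, we now have $[U]\subseteq\E$ for \emph{every} $U$.

Let $\AP\subseteq\E$ be the closed linear span of the coefficients of the
finite-dimensional corepresentations. These are all admissible in the sense of
So{\l}tan, \cite{soltan}, because the transposed matrix $(u_{ji})=\overline U^*$
is invertible. So $\AP$ is his quantum Bohr compactification: a unital
$C^*$-algebra which $\Delta$ makes into a compact quantum group, $\G^\sap$. The
image of $\AP$ in the GNS representation of its Haar state is written
$C(\G^\sap)$, and $\AP$ is \emph{reduced} if this representation is faithful. We
also set
\[ \E_0=\{x\in\E:m(x^*x)=0\},\qquad
\mc C_U=\{T\in\mc B(H):U(1\otimes T)=(1\otimes T)U\}. \]
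The first is a closed left ideal. The second is a von Neumann algebra, whose
projections give the sub-corepresentations of $U$.

\begin{lemma}\label{lem:orth}
Let $U$ be a corepresentation, and let $(T_k)$ be an orthonormal basis for the
Hilbert space of Hilbert--Schmidt operators in $\mc C_U$. For $x=u_{\xi,\eta}$,
\[ m(xx^*)=\sum_k(\xi|T_k\xi)(T_k\eta|\eta)=m(x^*x). \]
\end{lemma}
\begin{proof}
Identify $\zeta=\sum t_{ij}\,e_i\otimes\overline{e_j}\in H\otimes\overline H$ with
the Hilbert--Schmidt operator $T=(t_{ij})$, so that
$(\zeta|\xi\otimes\overline\xi)=(T\xi|\xi)$. Then $\zeta$ is invariant for
$U\boxtimes\overline U$ exactly when
$\overline U_{13}(1\otimes\zeta)=U_{12}^*(1\otimes\zeta)$, that is, when
\[ \sum_l t_{il}u_{jl}^*=\sum_l u_{li}^*t_{lj}\qquad\text{for all }i,j. \]
This reads $(1\otimes T)U^*=U^*(1\otimes T)$, or $T\in\mc C_U$. So by
Theorem~\ref{thm:cmpt}, $P=(U\boxtimes\overline U)_m$ is the projection onto the
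closed span of the $T_k$. As $xx^*$ is the coefficient of $U\boxtimes\overline U$
at $(\xi\otimes\overline\xi,\eta\otimes\overline\eta)$, we get
$m(xx^*)=(P(\xi\otimes\overline\xi)|\eta\otimes\overline\eta)$, which is the first
equality.

Now replace $U,\xi,\eta,T_k$ by their conjugates, noting that $T\in\mc C_U$ if and
only if $\overline T\in\mc C_{\overline U}$ (take adjoints of matrix entries). This
replaces $x$ by $x^*$, and conjugates the sum, which is real.
\end{proof}

\begin{theorem}\label{thm:decomp}
Let $U$ be a corepresentation on $H$, and let $H_{\rm ap}$ be the closed span of
the spaces of its finite-dimensional sub-corepresentations. Then
$U=U_{\rm ap}\oplus U_0$ on $H_{\rm ap}\oplus H_{\rm ap}^\perp$, where
$U_{\rm ap}$ is a direct sum of finite-dimensional corepresentations, and
$[U_0]\subseteq\E_0$. In particular, $U_{\rm ap}$ is induced by a corepresentation
of $\AP$, and $[U_{\rm ap}]\subseteq\AP$.
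\end{theorem}
\begin{proof}
Take a maximal orthogonal family $(q_i)$ of non-zero finite-rank projections in
$\mc C_U$, and put $q=1-\sum_i q_i$. If $T\in\mc C_U$ is compact then $qT=0$, as
otherwise a spectral projection of $qTT^*q$ would enlarge the family. Taking $T$
to be a finite-rank projection shows that $qH=H_{\rm ap}^\perp$. Taking $T=T_k$
shows that $(T_k\eta|\eta)=0$ for $\eta\in qH$, so $[U_0]\subseteq\E_0$ by
Lemma~\ref{lem:orth}. The restrictions of $U$ to the spaces $q_iH$ are
corepresentations of $\AP$, and their direct sum induces $U_{\rm ap}$ through the
inclusion $\AP\subseteq M(D)$.
\end{proof}

\subsection{Splitting the algebra}

\begin{theorem}\label{thm:split}
The mean $m$ is a trace which extends the Haar state of $\AP$. We have
$\E=\AP+\E_0$, and the GNS representation $\pi$ of $m$ gives an exact sequence
\[ 0\to\E_0\to\E\to C(\G^\sap)\to0. \]
Furthermore, $\E=\AP\oplus\E_0$ if and only if $\AP$ is reduced. This is so in
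particular if $\G^\sap$ is coamenable.
\end{theorem}
\begin{proof}
If $U$ is a countably infinite multiple of $U_\G$, the elements $u_{\xi,\eta}$ are
dense in $\E$. So Lemma~\ref{lem:orth} shows that $m$ is a trace, whence
$\E_0=\ker\pi$, and Theorem~\ref{thm:decomp} shows that $\AP+\E_0$ is dense. As
$\pi(\AP)$ is closed, it follows that $\pi(\AP)=\pi(\E)$, that is, $\E=\AP+\E_0$.

For finite-dimensional $U$ we have $U(1\otimes U_m)=1\otimes U_m$ by
Theorem~\ref{thm:cmpt}. Entry by entry, this says that
$(\id\otimes m)\Delta(u_{ij})=m(u_{ij})1$, so $m|_{\AP}$ is the Haar state. As
$\pi(\AP)=\pi(\E)$, the cyclic vector of $\pi$ is cyclic for $\AP$. Hence
$\pi|_{\AP}$ is the GNS representation of the Haar state, and
$\pi(\E)=C(\G^\sap)$. Its kernel is $\AP\cap\E_0$, so the sum is direct exactly
when $\AP$ is reduced. Finally, coamenability means that the composite of the
canonical surjections $C^u(\G^\sap)\to\AP\to C(\G^\sap)$ is injective, and then so
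is the second of them.
\end{proof}

\section{Compact vectors}

In \cite{dd} a vector $\xi$ is called \emph{compact} for $U$ if
$u_{\xi,\eta}\in\AP$ for all $\eta$, and Theorem~\ref{thm:decomp} is stated with
the closed subspace $H_c$ of compact vectors in place of $H_{\rm ap}$. We finish
by comparing the two.

\begin{proposition}
The projection onto $H_c$ lies in $\mc C_U$, and $H_{\rm ap}\subseteq H_c$. Hence
the restriction of $U$ to $H_c^\perp$ has all its coefficients in $\E_0$. If $\AP$
is reduced, then $H_c=H_{\rm ap}$.
\end{proposition}
\begin{proof}
For $\mu\in D^*$ and $\xi\in H_c$ we have
$u_{U_\mu\xi,\eta}=(\id\otimes\mu)\Delta(u_{\xi,\eta})\in\AP$, so
$U_\mu H_c\subseteq H_c$. The family of all $U_\mu$ is self-adjoint, as
$(\mu\otimes\id)(U^*)=U_{\mu\circ R}$, so the projection lies in $\mc C_U$.
Theorem~\ref{thm:decomp} gives the next two claims. If $\AP$ is reduced and
$\xi\in H_c\cap H_{\rm ap}^\perp$, then $u_{\xi,\eta}\in\AP\cap\E_0=\{0\}$ for all
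$\eta$, and so $\xi=0$, as $U$ is unitary.
\end{proof}

\subsection{A cocommutative example}

\begin{proposition}
There is a discrete Kac algebra with a non-zero corepresentation for which $H_c=H$
and $H_{\rm ap}=\{0\}$.
\end{proposition}
\begin{proof}
Let $G$ be the profinite completion of $\Gamma=SL_3(\mathbb Z)$, an infinite
compact group containing $\Gamma$ densely. Let $\G=\widehat G$, so that
$D=C^*(G)$, acting on $L^2(G)$ by the left regular representation $\lambda$. Each
$\lambda(s)$ is a one-dimensional corepresentation, and so lies in $\AP$.

Let $N$ be an open subgroup of $G$. Then $\Gamma\cap N$ is dense in $N$, and has
finite index in $\Gamma$, so has property~(T), see \cite[Chapter~1]{bhv}. Take a
finite Kazhdan set $F$ which generates it, and put
$h=\sum_{s\in F}(1-\lambda(s))^*(1-\lambda(s))\in\AP$. The kernel of $h$ is the
space of $N$-invariant vectors, and $h$ is bounded below on the orthogonal
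complement. By continuous functional calculus, the projection $p_N$ onto this
kernel lies in $\AP$. Now $\lambda(s)p_N$ is a multiple of convolution by the
indicator function of $sN$, and as $s$ and $N$ vary, these functions span a dense
subspace of $L^1(G)$. Hence $D\subseteq\AP$.

The regular corepresentation $W$ of $\G$ has its coefficients in $D$, so all its
vectors are compact. A non-zero finite-dimensional sub-corepresentation $(w_{ij})$
would give $1=\sum_i w_{i1}^*w_{i1}\in D$. This is impossible, as $G$ is not
discrete.
\end{proof}

Corepresentations of a compact quantum group are direct sums of finite-dimensional
ones, \cite{woro}, so this $W$ is not induced from $\AP$. Thus
\cite[Theorem~6.9, Theorem~7.3 and Proposition~7.4]{dd} should be read with
$H_{\rm ap}$ in place of $H_c$.

\end{document}
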